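# Gelfand numbers of mixed-norm embeddings with different inner spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gelfand numbers of $\ell_p^b(\ell_q^d)\to\ell_r^b(\ell_u^d)$ for $0<p\le r\le2$ and $0<q\le u\le2$. For $p\le1$ we find the exact order on a four-dimensional region of exponents, addressing an open problem of Dirksen and Ullrich. In all remaining cases with $\min(p,q)\le1$ we find the order up to logarithmic factors. The main upper bound needs a new construction, since kernels of Gaussian matrices can be worse by a power of the codimension. We also prove the Dirksen–Ullrich conjecture on Besov embeddings with small mixed smoothness when $q_0<p_0$, including the endpoint.

## 1. Results

Throughout, $0<p\le r\le2$, $0<q\le u\le2$ and $1\le m\le bd$. For a real $b\times d$ matrix $x$ with rows $x_i$, let $\|x\|_{p,q}=(\sum_i\|x_i\|_q^p)^{1/p}$. Euclidean norms are denoted by $|\cdot|$. We study
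$$c_m=\inf_{\operatorname{codim}E<m}\ \sup_{0\ne x\in E}\frac{\|x\|_{r,u}}{\|x\|_{p,q}}.$$
Implicit constants depend only on the exponents and on implicit constants in the hypotheses. Put
$$\alpha=\tfrac1p-\tfrac1r,\quad \beta=\tfrac1q-\tfrac1u,\quad \kappa=\tfrac1p-\tfrac12,\quad \omega=\tfrac1q-\tfrac12,\quad \theta=\alpha/\kappa,\quad\lambda=\beta/\omega,$$
with $\theta=0$ if $p=2$ and $\lambda=1$ if $q=2$. For real $0<n\le d$ let
$$G(n)=\begin{cases}\big(\log(ed/n)/n\big)^{\omega},&q\le1,\\ d^{1-1/q}n^{-1/2},&q>1,\end{cases}\qquad g(n)=\min\{1,G(n)\}.$$

### Previous results

The unmixed case is due to Kashin, Gluskin, Garnaev–Gluskin, Vybíral and Foucart–Pajor–Rauhut–Ullrich (see [5, 6]):
$$c_n(\ell_q^d\to\ell_u^d)\asymp g(n)^\lambda,\qquad n=1,\dots,d.\tag{1}$$

Vasil'eva [10] found the order of $c_m$ for $p,q>1$. Dirksen and Ullrich [2, Theorem 6.1] found it for three two-parameter families:

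- $p\le1$ and $q=u=2$;
- $q\le1$ and $p=r=u$;
- $q\le p\le1$ and $r=u=2$ (for large $m$, also with $p>1$).

They asked for the order when $p\le1$, $p<r$ and $q<u$, singling out $p\le q\le1$. They also asked about $q\le1<p$ with $r=u=2$.

Since then, Malykhin and Ryutin [8] have characterized the Banach exponents for which the dual Kolmogorov widths are rigid, and have listed the cases in which the order is known. Mayer and Ullrich [9], building on Edmunds and Netrusov [3], solved the analogous problem for entropy numbers. To my knowledge, both questions on Gelfand numbers have remained open.

### New results

With $s$ real, define
$$\Phi_0=\max_{\max(1,m/d)\le s\le b}s^{-\alpha}g(m/s)^\lambda,\qquad \Phi=\Phi_0+\mathbf 1_{m\le b}\min\Big\{1,\frac{\log(eb/m)}m\Big\}^{\alpha}.$$
This is the Edmunds–Netrusov expression with the inner entropy numbers replaced by Gelfand numbers.

**Theorem 1.** Let $p\le1$. Then $c_m\gtrsim\Phi$, and the following hold.

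**(a)** If $\lambda\ge\theta$, then $c_m\asymp\Phi$ for all $b,d,m$. This is also true when $p=r>1$.

**(b)** If $\lambda<\theta$ and $p<q$, then $c_m\asymp\Phi$ provided that
$$\log(eb/m)\lesssim\log(ed)+\min\{m,d\}^{1-\omega/\kappa}.$$
This condition holds, for example, if $m\ge b$ or if $b$ is at most polynomial in $d$. Without it, $c_m\lesssim\Phi\log^C(eb)$.

**(c)** If $\lambda<\theta$ and $q<p$, then $c_m/\Phi$ can grow like a positive power of $m$, even with $b=m$.

Part (a) contains all three families of [2]. It also covers every target with $u=2$ when $p\le1$. For $p<q\le1$, $\alpha>\beta$ and $b\le d\le m$, the theorem gives the logarithm-free estimate
$$c_m\asymp(d/m)^{1/p-1/r}\,d^{-(1/q-1/u)}.$$
The Banach case $p=1<q<2$ is new as well.

A different formula governs the remaining range.

**Theorem 2.** Let $q\le\min\{1,p\}$. For real $0<k\le bd$ put
$$R(k)=b^\kappa\max\big\{(k/b)^\omega,\ (k/b)^{\max(\kappa,1/2)}\big\},$$
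$$\Psi(k)=\max\{s^{-\alpha}t^{-\beta}:\ s\in[1,b],\ t\in[1,d],\ s^\kappa t^\omega\ge R(k)\}.$$
Then
$$\Psi(m)\lesssim c_m\lesssim\Psi\Big(\frac m{\log(ebd/m)}\Big)\le\Psi(m)\log^\omega(ebd/m).$$

Together with [10], these theorems cover all exponents $p\le r\le2$, $q\le u\le2$.

**Theorem 3.** Let $0<q_0\le1$, $q_0<p_0\le p_1\le2$, $q_0<q_1\le2$ and
$$1/p_0-1/p_1<\sigma\le1/q_0-1/q_1 .$$
If $1<p_0<2$, assume also that $\sigma\ge(1/p_0-1/p_1)/(2/p_0-1)$. Then, with constants that may also depend on $n$ and $\sigma$,
$$c_m\big(S^\sigma_{p_0,q_0}B([0,1]^n)\to S^0_{p_1,q_1}B([0,1]^n)\big)\asymp m^{-\sigma},\qquad m\in\mathbb N.$$

For $q_0\le p_0\le1$ and $p_1\le q_1$, the upper bound in [2, §7.2] has an extra power of $\log\log m$. So does the bound there for $p_0=p_1=2$ at the endpoint $\sigma=1/q_0-1/q_1$. Dirksen and Ullrich conjectured that these factors are unnecessary. Theorem 3 removes all of them except when $p_0=q_0$.

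I do not settle that diagonal case, the logarithmic gap in Theorem 2, or whether the condition in Theorem 1(b) is necessary.

## 2. Preliminaries

The function $G$ is continuous and strictly decreasing, with
$$G(d)=d^{-\omega},\qquad G(n)\ge n^{-\omega}.\tag{2}$$
Let $\nu_0\in[1,d]$ solve $G(\nu_0)=1$. Then $\nu_0\asymp\log(ed)$ if $q\le1$, and $\nu_0=d^{2-2/q}$ if $q>1$. In both cases $\nu_0\gtrsim\log(ed)$.

If $p\le1$ and $p<q$, the function $H(n)=n^\kappa G(n)$ satisfies
$$H(t)\lesssim(t/n)^\delta H(n)\qquad(0<t\le n\le d).\tag{3}$$
Here $\delta=(\kappa-\omega)/2$ if $q\le1$, and $\delta=\kappa-1/2$ if $q>1$. Thus $\delta>0$ when $p<1$. When $p=1$, $H$ is constant.

Let $w(T)=\mathbb E\sup_{y\in T}\langle\xi,y\rangle$, where $\xi$ is a standard Gaussian vector. We use the matrix deviation inequality [7]: if $\Gamma$ is a standard Gaussian matrix with $M$ rows and $T$ is bounded and symmetric, then
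$$\mathbb E\sup_{y\in T}\big||\Gamma y|-\sqrt M|y|\big|\le Cw(T).\tag{4}$$

The following estimate for the unit balls $B_q,B_2\subset\mathbb R^d$ is standard.

**Lemma 4.** For $A_1,A_2>0$ and $0<t\le d$,
$$w(A_1B_q\cap A_2B_2)\lesssim\sqrt t\,(A_1G(t)+A_2).$$

*Proof.* By homogeneity it suffices to show that $w(B_q\cap G(t)B_2)\lesssim\sqrt t\,G(t)$. For $q>1$ this follows from $w(B_q)\lesssim d^{1-1/q}$.

For $q\le1$ put $k=t/\log(ed/t)$, so that $G(t)=k^{-\omega}$. Hölder's inequality gives $\|y\|_1\le\sqrt k\,G(t)$ on the set in question. For $h>0$,
$$\langle\xi,y\rangle\le h\|y\|_1+|y|\Big(\sum_j(|\xi_j|-h)_+^2\Big)^{1/2},\qquad \mathbb E(|\xi_1|-h)_+^2\le e^{-h^2/2}.$$
Take $h^2=2\log(ed/k)$ and use $k\log(ed/k)\le2t$. ∎

## 3. The main construction

In this section $p\le1$ and $p<q$. Fix $L\ge1$. For $0\ne y\in\mathbb R^d$ define
$$\rho(y)=\frac{|y|}{\|y\|_q},\qquad \nu(y)=G^{-1}(\rho(y))\in[\nu_0,d],\qquad N(y)=\max\{\nu(y),\,L\rho(y)^{-1/\kappa}\}.$$
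Informally, $\nu(y)$ is the number of measurements needed to detect all vectors as concentrated as $y$. Hölder's inequality gives
$$\|y\|_u\le\rho(y)^\lambda\|y\|_q.\tag{5}$$
By (3), $\nu(y)^\kappa\rho(y)=H(\nu(y))\gtrsim H(\nu_0)=\nu_0^\kappa$. Hence
$$L\lesssim\log(ed)\quad\Longrightarrow\quad N(y)\asymp\nu(y).\tag{6}$$

The next theorem provides one subspace that works for all targets. It allows rows of different lengths.

**Theorem 5.** Let $m,d_1,\dots,d_b\in\mathbb N$, and let $L_i\ge1$ satisfy $\sum_ie^{-L_i}\le m$. Let $N_i$ be the function $N$ associated with $(d_i,L_i)$. There is a subspace $E\subset\bigoplus_i\mathbb R^{d_i}$ of codimension less than $m$ such that
$$\big\|\big(N_i(x_i)^{-\gamma}\|x_i\|_q\big)_i\big\|_{r_\gamma}\lesssim m^{-\gamma}\|x\|_{p,q},\qquad \frac1{r_\gamma}=\frac1p-\gamma,\tag{7}$$
for all $x\in E$ and $0\le\gamma\le\kappa$. Zero rows are omitted from the left side.

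We first apply to each row a linear map that damps spread-out vectors. We then apply a single Gaussian matrix to all the resulting rows.

**Lemma 6.** There is a linear map $D$ from $\mathbb R^d$ to a finite-dimensional Euclidean space such that
$$N(y)^{-\kappa}\|y\|_q\lesssim|Dy|\le L^{-\kappa}\|y\|_q\qquad(y\neq0),\tag{8}$$
$$w(DK_t)\lesssim t\quad(t>0),\qquad\text{where }K_t=\{y:\|y\|_q^p\le t,\ |Dy|^2\le t\}.\tag{9}$$
The constants do not depend on $d$ or $L$.

*Proof.* It suffices to obtain the upper bound in (8) up to a constant, since we can then rescale $D$. Put
$$a_n=(L^\kappa+H(n))^{-1}.$$
Since $N(y)^\kappa\rho(y)=\max\{H(\nu(y)),L^\kappa\}$, the lower bound in (8) is equivalent to $|Dy|\gtrsim a_{\nu(y)}|y|$.

If $p=1$, then $H\equiv d^{1-1/q}$. The map $D=a_dI$ satisfies (8), and $w(DK_t)\le a_d\,t\,w(B_q)\lesssim t$. So assume $p<1$.

*Step 1: the scales.* Let $\mathcal D=\{2^{-j}d:j\ge0\}$. Let $n_0$ be the smallest $n\in\mathcal D$ with $n^\kappa g(n)\ge L^\kappa$, or $n_0=d$ if there is none. Put $\mathcal N=\{n\in\mathcal D:n\ge n_0\}$. In either case,
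$$n_0\ge1,\qquad n_0^\kappa g(n_0)\le(2L)^\kappa,\qquad\sum_{n\in\mathcal N}a_n(1+G(n))\lesssim L^{-\kappa}.\tag{10}$$
If there is no such $n$, this is immediate from $G(d)\le1$. Otherwise $n_0\ge L$, and the middle inequality follows from the minimality of $n_0$. The last one follows from $a_nG(n)\le n^{-\kappa}$ and from $a_n\lesssim(n_0/n)^\delta L^{-\kappa}$, which is a consequence of (3).

*Step 2: one matrix for each scale.* For $n\in\mathcal N$ and $t\in\mathcal D$ with $t<n$, let
$$T_{n,t}=a_nt^{1/p}B_q\cap\sqrt t\,B_2.$$
Put $\tau=t(t/n)^{\delta/\kappa}\le t$ and $\eta=\delta/(4\kappa)$. By (3),
$$a_nt^{1/p}G(\tau)\le\sqrt t\,(t/\tau)^\kappa\frac{H(\tau)}{H(n)}\lesssim\sqrt t .$$
Lemma 4, applied at $\tau$, therefore gives $w(T_{n,t})\lesssim\sqrt{\tau t}=t(t/n)^{2\eta}$.

We claim that there is a matrix $C_n$ with $O(n)$ rows such that
$$\big||C_ny|-|y|\big|\le\tfrac12\max\{|y|,G(n)\|y\|_q\}\qquad(y\in\mathbb R^d),\tag{11}$$
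$$w(C_nT_{n,t})\lesssim t(t/n)^\eta\qquad(t\in\mathcal D,\ t<n).\tag{12}$$
Take $C_n=\Gamma/\sqrt M$, where $M=\lceil A_0n\rceil$ and $A_0$ is a large constant. Apply (4) to $B_q\cap G(n)B_2$. Lemma 4, Markov's inequality and homogeneity give (11) with probability at least $2/3$.

Conditionally on $\xi$, the vector $C_n^{\mathsf T}\xi$ is a standard Gaussian vector multiplied by $|\xi|/\sqrt M$. Hence $\mathbb E\,w(C_nT)\le w(T)$ for every fixed bounded $T$, and
$$\mathbb E\sum_{t\in\mathcal D,\,t<n}t^{-1}(n/t)^\eta\, w(C_nT_{n,t})\lesssim1.$$
So (12) also holds with probability at least $2/3$, which proves the claim. Define
$$Dy=(a_nC_ny)_{n\in\mathcal N}.$$

*Step 3: proof of (8).* By (11), $|C_ny|\le\frac32(1+G(n))\|y\|_q$. The upper bound now follows from (10).

For the lower bound, let $n$ be the smallest element of $\mathcal N$ with $n\ge\nu=\nu(y)$. Then $G(n)\|y\|_q\le|y|$, so $|C_ny|\ge|y|/2$ by (11). If $n>n_0$, then $n<2\nu$ and $H(n)\le2^\kappa H(\nu)$. If $n=n_0$, then $G(n_0)\le G(\nu)\le1$, so $H(n_0)\le(2L)^\kappa$ by (10). In both cases $a_n\gtrsim a_\nu$, as required.

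*Step 4: proof of (9).* By monotonicity we may assume $t=2^jd$ with $j\in\mathbb Z$. We have
$$w(DK_t)\le\sum_{n\in\mathcal N}w(a_nC_nK_t).$$
If $n\le t$, the set $a_nC_nK_t$ lies in a ball of radius $\sqrt t$ in dimension $O(n)$. Its width is therefore $O(\sqrt{nt})$.

If $n>t$ and $y\in K_t$, then (11) gives
$$a_n|y|\le\max\{2a_n|C_ny|,\ a_nG(n)\|y\|_q\}\le\max\{2\sqrt t,\ n^{-\kappa}t^{1/p}\}=2\sqrt t.$$
Thus $a_nK_t\subset2T_{n,t}$, and by (12) the width is $O(t(t/n)^\eta)$. Summing the two geometric series gives (9). ∎

To combine the rows we use a Lagrange multiplier, a device familiar from Gaussian width estimates in compressed sensing.

**Lemma 7.** There is a constant $A=A(p,q)$ such that
$$\mathbb E\sup_{y\in\mathbb R^d}\big\{\langle\xi,Dy\rangle-A(|Dy|^2+\|y\|_q^p)\big\}\le e^{-L}.$$

*Proof.* Let $Z_t=\sup_{y\in K_t}\langle\xi,Dy\rangle$. We first show that the supremum in the lemma is at most
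$$\sum_{t=2^jL,\ j\ge0}(Z_t-At/2)_+ .$$
Let $y\neq0$ and $\mu=\max\{\|y\|_q^p,|Dy|^2\}$. If $\mu>L$, use the term with $t/2<\mu\le t$. If $\mu\le L$, put $\varepsilon=L^{-1/p}\|y\|_q\le1$. Then $y/\varepsilon\in K_L$ by (8). Since $p\le1$, the expression in braces is at most
$$\varepsilon Z_L-A\varepsilon^pL\le(Z_L-AL)_+.$$

By (9), $\mathbb EZ_t\le Ct$, and $Z_t$ is a $\sqrt t$-Lipschitz function of $\xi$. With $A=2C+4$, Gaussian concentration gives
$$\mathbb P(Z_t>At/2+z)\le e^{-2t-2z}\qquad(z\ge0).$$
Hence $\mathbb E(Z_t-At/2)_+\le e^{-2t}/2$. The sum of these bounds is at most $e^{-L}$. ∎

**Proof of Theorem 5.** If $m=1$, take the whole space and use $N_i\ge1$. Let $m\ge2$ and $k=\varepsilon m$, where $\varepsilon=\varepsilon(p,q)<1$ is chosen below.

Let $D_i$ be the map of Lemma 6 for the parameters $(d_i,\,L_i+\log(1/\varepsilon))$. This change of $L_i$ alters $N_i$ by at most a factor $1+\log(1/\varepsilon)$. Put
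$$\mathbf Dx=(D_ix_i)_i,\qquad S=\{\mathbf Dx:\ \|x\|_{p,q}^p\le k,\ |\mathbf Dx|^2\le k\}.$$
Both $\|x\|_{p,q}^p$ and $|\mathbf Dx|^2$ are sums over the rows. Lemma 7 therefore gives
$$w(S)\le2Ak+\varepsilon\sum_ie^{-L_i}\le(2A+1)k.$$
The constant $A$ does not depend on $\varepsilon$. For small $\varepsilon$, (4) thus provides a matrix $\Gamma$ with $m-1$ rows such that
$$\sup_{z\in S}\big||\Gamma z|-\sqrt{m-1}\,|z|\big|\le C(2A+1)k<\sqrt{(m-1)k}.$$

Let $E=\ker(\Gamma\mathbf D)$. Every $x\in E$ with $|\mathbf Dx|^2=k$ must satisfy $\|x\|_{p,q}^p>k$. By homogeneity, $|\mathbf Dx|\le k^{-\kappa}\|x\|_{p,q}$ on $E$. Together with (8), this gives (7) for $\gamma=\kappa$. The case $\gamma=0$ is trivial, and Hölder's inequality gives the intermediate cases. ∎

## 4. Upper bounds

### Theorem 1 for $p\le1$ and $p<q$

Apply Theorem 5 with $d_i=d$ and $L_i=L=\max\{1,\log(eb/m)\}$. Let $x\in E$ with $\|x\|_{p,q}=1$. Write $v_i=\|x_i\|_q$, and let $\rho_i,\nu_i,N_i$ be the values of $\rho,\nu,N$ at $x_i$. By (5), it suffices to bound $\|(\rho_i^\lambda v_i)_i\|_r$.

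Since $1/r-1/2=\kappa-\alpha$, (7) gives
$$\|v\|_r\le1,\qquad\|(N_i^{-\alpha}v_i)_i\|_r\lesssim m^{-\alpha},\qquad\|(N_i^{-\kappa}v_i)_i\|_r\lesssim b^{\kappa-\alpha}m^{-\kappa}.\tag{13}$$
We also have, for $0<n\le d$,
$$g(n)^\lambda\lesssim\Phi_0\big(1+(m/n)^\alpha+b^{\alpha-\kappa}(m/n)^\kappa\big).\tag{14}$$
To see this, choose $s$ in the definition of $\Phi_0$ as follows.

- If $n\ge m$, take $s=1$.
- If $m/b\le n\le m$, take $s=m/n$.
- If $n<m/b$, take $s=b$ and use $g(n)\lesssim(m/(bn))^\kappa g(m/b)$, which follows from (3).

Since $\rho_i=g(\nu_i)$, (13) and (14) show that the rows with $N_i\lesssim\nu_i$ contribute $O(\Phi_0)$. By (6), this finishes the proof when $L\lesssim\log(ed)$, and in particular when $m>b$.

Now let $m\le b$, and consider the remaining rows $J=\{i:N_i>\nu_i\}$. For these, $\rho_i^\theta=(L/N_i)^\alpha\le1$. By (13),
$$\|(\rho_i^\theta v_i)_{i\in J}\|_r\lesssim\min\{1,L/m\}^\alpha\le\Phi.$$
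This proves (a), since $\rho_i^\lambda\le\rho_i^\theta$ when $\lambda\ge\theta$.

Suppose that $\lambda<\theta$. Then $\alpha>\beta$. Put $\Lambda=L^{\kappa/(\kappa-\omega)}$. For $i\in J$, (2) gives
$$L^\kappa>\nu_i^\kappa\rho_i\ge\nu_i^{\kappa-\omega},$$
so $\nu_i\le\Lambda$ and $\rho_i\ge\Lambda^{-\omega}$. Consequently
$$\|(\rho_i^\lambda v_i)_{i\in J}\|_r\lesssim\Lambda^{\omega(\theta-\lambda)}(L/m)^\alpha=m^{-\alpha}\Lambda^{\alpha-\beta}.$$
On the other hand, taking $s=\max(1,m/d)$ and using (2) gives $\Phi_0\ge m^{-\alpha}\min\{m,d\}^{\alpha-\beta}$. Hence
$$c_m\lesssim\Phi\,\max\Big\{1,\frac{\Lambda}{\min\{m,d\}}\Big\}^{\alpha-\beta}.$$
Under the condition in (b), either $L\lesssim\log(ed)$ or $\Lambda\lesssim\min\{m,d\}$. Both upper bounds in (b) follow.

### Theorem 2

Linear programming duality in the variables $\log s,\log t$ gives
$$\Psi(k)=\min_{0\le\tau\le1}b^{(\tau\kappa-\alpha)_+}d^{(\tau\omega-\beta)_+}R(k)^{-\tau}.\tag{15}$$
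Here $R(k)\le b^\kappa d^\omega$, so the program is feasible and multipliers $\tau>1$ give no improvement.

Let $k=m/\log(ebd/m)$ and $v\in\{q,\min(p,1)\}$. Then $\|x\|_{v,v}\le b^{1/v-1/p}\|x\|_{p,q}$. Apply (1) to $\ell_v^{bd}\to\ell_2^{bd}$ and choose the better value of $v$. This gives a subspace of codimension less than $m$ on which
$$|x|\lesssim R(k)^{-1}\|x\|_{p,q}.$$
By Hölder's inequality, for $0\le\tau\le1$,
$$\|x\|_{r,u}\le b^{(\tau\kappa-\alpha)_+}d^{(\tau\omega-\beta)_+}\|x\|_{p,q}^{1-\tau}|x|^\tau .$$
Thus $c_m\lesssim\Psi(k)$. The last inequality in Theorem 2 follows from (15) and $R(m)\le(m/k)^\omega R(k)$.

### The remaining cases of Theorem 1(a)

Let $q\le p\le1$ and $\lambda\ge\theta$, and keep the same $k$. Taking $\tau=0,\theta,\lambda$ in (15) gives
$$c_m\lesssim\min\{1,\ k^{-\alpha},\ b^{-\alpha}(b/k)^\beta\}.$$
Note that $(b/k)^\omega=G(m/b)$. If $k\ge b$, the last term is $b^{-\alpha}g(m/b)^\lambda\le\Phi_0$.

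If $k<b$, then $m/b<\nu_0$. Taking $s=\max(1,m/\nu_0)$ gives $\Phi_0\ge\min\{1,\nu_0/m\}^\alpha$. Since
$$1/k\lesssim\big(\nu_0+\mathbf 1_{m\le b}\log(eb/m)\big)/m,$$
we obtain $\min\{1,k^{-\alpha}\}\lesssim\Phi$.

Finally, let $p=r$. In each row use a subspace of codimension less than $\lceil m/b\rceil$ provided by (1). The total codimension is less than $m$, and $c_m\lesssim g(m/b)^\lambda=\Phi_0$. In this case $\Phi\le2\Phi_0$.

## 5. Lower bounds

Since $m\le bd$, every admissible subspace contains a nonzero vector. Hence
$$c_m\ge b^{-\alpha}d^{-\beta}.\tag{16}$$

For real $s,t>0$, call a matrix *$(s,t)$-large* if at least $s$ of its rows each have at least $t$ entries of modulus at least $1$. Such a matrix satisfies $\|x\|_{r,u}\ge s^{1/r}t^{1/u}$, and likewise for any other pair of exponents. Counting rows and entries gives the following fact.

> **(L)** If $x$ is $(2s,2t)$-large and $2z$ is not $(s,t)$-large, then $2(x-z)$ is $(s,t)$-large.

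The next lemma combines Gluskin's averaging over signs with a leave-one-out argument for leverage scores, as used for matrix sampling in [1].

**Lemma 8.** Let $n$ be an integer with $m\le n\le bd$. Suppose that $s\in[1,b]$ and $t\in[1,d]$ satisfy
$$s^\kappa t^\omega\ge R_n:=\sqrt{m/n}\,\min\{n,b\}^\kappa\max\{1,n/b\}^\omega .$$
Then $c_m\gtrsim s^{-\alpha}t^{-\beta}$.

*Proof.* If $bd\le5000m$, then $R_n\gtrsim b^\kappa d^\omega$. Hence $(b/s)^\alpha(d/t)^\beta\le(b/s)^\kappa(d/t)^\omega\lesssim1$, and (16) suffices.

Otherwise put $h=\lfloor bd/\max(n,5000m)\rfloor$ and replace $n$ by $\lfloor bd/h\rfloor$. This changes $n$ and $R_n$ by bounded factors, and ensures that $n\ge5000m$.

List the positions of the matrix row by row. Let $P_1,\dots,P_n$ be consecutive intervals of length $h$ in this list. They cover at least $bd/2$ positions. Choose $j_l\in P_l$ independently and uniformly, and let $T=\{j_1,\dots,j_n\}$. The set $T$ meets at most $\min(n,b)$ rows, each in $O(\max(1,n/b))$ positions. Therefore every $z$ supported on $T$ satisfies
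$$\|z\|_{p,q}\lesssim R_n\sqrt{n/m}\,|z|.\tag{17}$$

Fix $E$ of codimension less than $m$. Call a position $j$ *cheap for a set $U$* if there is $z_j$ supported on $U$ with
$$e_j-z_j\in E,\qquad|z_j|^2\le4m/n.$$
Let $\Pi$ be the orthogonal projection of $\mathbb R^T$ with kernel $E\cap\mathbb R^T$. Its trace is less than $m$, so at least half of the $j\in T$ satisfy $\Pi_{jj}\le2m/n$. For such $j$, the vector
$$z_j=e_j-\frac{e_j-\Pi e_j}{1-\Pi_{jj}}$$
vanishes at $j$ and has squared norm $\Pi_{jj}/(1-\Pi_{jj})\le4m/n$. Thus $j$ is cheap for $T\setminus\{j\}$.

The point $j_l$ is independent of $T\setminus\{j_l\}$, and cheapness is preserved when $U$ is enlarged. Hence
$$\frac n2\le\sum_l\mathbb P\big(j_l\text{ is cheap for }T\setminus\{j_l\}\big)\le\frac1h\,\mathbb E\,\#\{j:\ j\text{ is cheap for }T\}.$$
Fix $T$ with at least $nh/2\ge bd/4$ cheap positions. Then at least $b/8$ rows each contain at least $d/8$ of them.

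Select $\lceil t/8\rceil$ cheap positions in each of $\lceil s/8\rceil$ rows. This is at most $st$ positions. By averaging, there are signs $\varepsilon_j$ on these positions such that
$$z=\sum\varepsilon_jz_j\quad\text{satisfies}\quad|z|^2\le4stm/n<st/1024 .$$
So $2z$ is not $(s/16,t/16)$-large, whereas $x=\sum\varepsilon_je_j$ is $(s/8,t/8)$-large. The vector $x-z$ lies in $E$. By (L) and (17),
$$\|x-z\|_{r,u}\gtrsim s^{1/r}t^{1/u},\qquad\|x-z\|_{p,q}\lesssim s^{1/p}t^{1/q}+R_n\sqrt{st}\lesssim s^{1/p}t^{1/q}.\qquad∎$$

**The lower bound in Theorem 2.** Take $n=b$ if $m<b$ and $p>1$, and $n=m$ otherwise. In both cases $R_n=R(m)$, so Lemma 8 gives $c_m\gtrsim\Psi(m)$. This completes the proof of Theorem 2. ∎

**Lemma 9.** For all exponents under consideration, $c_m\gtrsim b^{-\alpha}g(m/b)^\lambda$.

*Proof.* If $q>1$, then $R_{bd}=b^\kappa/G(m/b)$. Apply Lemma 8 with $n=bd$, $s=b$ and a number $t\in[1,d]$ satisfying $t^{-\omega}=g(m/b)$.

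For $q\le1$ we compare volumes in a quotient space, as in [2, 5]. Fix $E$ of codimension less than $m$, and put $\eta=\frac12\,8^{-1/p-1/q}$. The unit ball of $\ell_p^b(\ell_q^d)/E$ can be covered by at most $K^m$ sets of diameter less than $\eta$, where $K=K(p,q)\geq 2$. Choose $C_1$ with $e^{C_1/4}>K$.

Let $n=\max(1,m/b)$, so that $g(n)=g(m/b)$. By (16), we may assume that $n/d$ is smaller than a constant of our choice. Put
$$t=\lceil C_1n/\log(ed/n)\rceil,\qquad h=\lfloor d/t\rfloor .$$
Then $t^{-\beta}\asymp g(n)^\lambda$. For small $n/d$ we have $t\le2n$ and $\log(\sqrt h/2)\ge\frac14\log(ed/n)$. Hence $(\sqrt h/2)^{bt}>K^m$.

Mark $t$ disjoint segments of length $h$ in each row. Let $W$ consist of the $h^{bt}$ matrices having exactly one entry $1$ in each segment and zeros elsewhere. Each has quasi-norm $Q=b^{1/p}t^{1/q}$. By the pigeonhole principle, more than $2^{bt}h^{bt/2}$ of them have mutual quotient distances less than $\eta Q$.

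At most $2^{bt}h^{bt/2}$ elements of $W$ differ from a given one in at most $bt/2$ segments. So there are $x,x'\in W$ differing in more than $bt/2$ segments, and a matrix $z$, such that
$$x-x'-z\in E,\qquad\|z\|_{p,q}<\eta Q .$$
The matrix $x-x'$ is $(b/4,t/4)$-large. By the choice of $\eta$, $2z$ is not $(b/8,t/8)$-large. By (L),
$$\|x-x'-z\|_{r,u}\gtrsim b^{1/r}t^{1/u},\qquad\|x-x'-z\|_{p,q}\lesssim Q.$$
Thus $c_m\gtrsim b^{-\alpha}t^{-\beta}$. ∎

**Completion of the proof of Theorem 1.** For $\max(1,m/d)\le s\le b$, restrict to the first $\lceil s\rceil$ rows and apply Lemma 9. This gives $c_m\gtrsim\Phi_0$. If $m\le b$ and $p\le1$, restricting to the first column and applying (1) gives the second term of $\Phi$. With Section 4, this proves (a) and (b).

For (c), take $b=m$ and $d=\lceil m^{\kappa/\omega}\rceil$. Theorem 2, with $s=1$ and $t=d$, gives $c_m\gtrsim d^{-\beta}\asymp m^{-\kappa\lambda}$. From the definition of $\Phi$,
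$$\Phi\lesssim m^{-\alpha}\max\{1,d^{\alpha-\beta}\}\log^\beta(ed).$$
Therefore
$$c_m/\Phi\gtrsim\min\{m^{\kappa(\theta-\lambda)},(m/d)^\alpha\}\log^{-\beta}(ed).$$
This grows at least like a positive power of $m$, because $\theta>\lambda$ and $\kappa<\omega$. ∎

## 6. Proof of Theorem 3

Set $(p,q,r,u)=(q_0,p_0,q_1,p_1)$. Then $p\le1$, $p<q$ and $\beta<\sigma\le\alpha$.

We use the wavelet transference of [11, §4.5 and the proof of Theorem 4.11], exactly as in [2, §7.2]. It reduces both bounds to the same bounds for sequence spaces. After rescaling the blocks, these spaces consist of sequences $x=(x_j)_{j\in\mathbb N_0^n}$ with $x_j\in\mathbb C^{d_j}$ and $d_j\asymp2^{\|j\|_1}$. The source and target quasi-norms are
$$\|x\|_X=\big\|(\|x_j\|_q)_j\big\|_p,\qquad\|x\|_Y=\big\|(d_j^{\beta-\sigma}\|x_j\|_u)_j\big\|_r .$$

For the lower bound, choose one block with $m\le d_j\lesssim m$. Every subspace of codimension less than $m$ contains a nonzero $x$ supported in that block. This vector satisfies $\|x\|_Y\ge d_j^{-\sigma}\|x\|_X$.

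For the upper bound we may work over the reals and then complexify the subspace. The blocks with $\|j\|_1>J$ contribute $O(2^{-J(\sigma-\beta)}\|x\|_X)$. Choose $J$ so large that this is at most $m^{-\sigma}\|x\|_X$.

Apply Theorem 5 to the finitely many remaining blocks, with
$$L_j=\log(C_0d_j),\qquad C_0=e+\sum_{j\in\mathbb N_0^n}d_j^{-1}<\infty .$$
Then $\sum_je^{-L_j}\le1$. Write $\rho_j,\nu_j,N_j$ for the quantities of Section 3 evaluated at $x_j$. By (6), $N_j\asymp\nu_j$. Moreover,
$$d_j^\beta\rho_j^\lambda=\begin{cases}(d_j/\nu_j)^\beta\log^\beta(ed_j/\nu_j),&q\le1,\\ (d_j/\nu_j)^{\lambda/2},&1<q<2,\\ 1,&q=2.\end{cases}$$
By the assumptions on $\sigma$, this is $O((d_j/\nu_j)^\sigma)$ in all three cases. So (5) gives
$$d_j^{\beta-\sigma}\|x_j\|_u\lesssim N_j^{-\sigma}\|x_j\|_q .$$
Now use (7) with $\gamma=\sigma$. Since $\sigma\le\alpha$, we have $r_\sigma\le r$. Therefore $\|x\|_Y\lesssim m^{-\sigma}\|x\|_X$ on a closed subspace of codimension less than $m$. ∎

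## 7. Two examples

**Gaussian kernels can be polynomially suboptimal.** The bounds of [2] are attained by kernels of standard Gaussian matrices. This fails for Theorem 1.

Let $p<q\le1$, $\lambda>\theta>0$ and $b=d=4m$. Theorem 1 gives $c_m\lesssim m^{-\min(\alpha,\beta)}\log^\beta(em)$.

Let $\Gamma$ be a standard Gaussian $m\times bd$ matrix. Let $x$ have one entry $1$ in each of the first $s=\lceil m^{\omega/\kappa}\rceil$ rows, and zeros elsewhere. With probability at least $1-2e^{-m/8}$, both of the following hold:

- $|\Gamma x|\le2\sqrt{sm}$;
- the $m\times4m$ block of $\Gamma$ acting on the last row has smallest singular value at least $\sqrt m/2$.

There is then a matrix $z$ supported on the last row with $\Gamma z=\Gamma x$ and $|z|\le4\sqrt s$. It satisfies $\|z\|_{p,q}\lesssim m^\omega\sqrt s\le s^{1/p}$. Thus $x-z\in\ker\Gamma$ and
$$\frac{\|x-z\|_{r,u}}{\|x-z\|_{p,q}}\gtrsim s^{-\alpha}\asymp m^{-\omega\theta},\qquad\text{where }\omega\theta<\min(\alpha,\beta).$$
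For $\ell_{1/2}^{4m}(\ell_1^{4m})\to\ell_1^{4m}(\ell_2^{4m})$, for instance, $c_m\asymp m^{-1/2}$, while Gaussian kernels achieve no better than $m^{-1/3}$.

**Neither bound in Theorem 2 is sharp for all dimensions.** Let $p=q=u=1$ and $r=2$, so that $\Psi(k)=\min\{1,d/k\}^{1/2}$. For $d=1$, (1) shows that the upper bound is sharp and the lower bound is not.

Now let $d=h^{b-1}$ with an integer $h\ge2$. The following construction is modelled on the Ruzsa–Szemerédi graphs of [4]. Regard the row $x_i$ as a function of $\zeta\in\{1,\dots,h\}^b$ that does not depend on $\zeta_i$. Impose the $h^2d$ equations
$$\sum_{i:\ \zeta_i=l}x_i(\zeta)=0\qquad\text{for all }\zeta\text{ and }1\le l\le h.$$
They imply $|x_i(\zeta)|\le\sum_{j\ne i}\mathbf 1_{\zeta_j=\zeta_i}|x_j(\zeta)|$. Averaging over $\zeta$, and using that $x_j$ does not depend on $\zeta_j$, gives $\|x_i\|_1\le h^{-1}\|x\|_{1,1}$ for every $i$.

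Hence $c_m\le h^{-1/2}$ for $m=h^2d+1$ and every $b>h^2$. The upper bound in Theorem 2, however, equals $1$ once $b$ is large. Since $h$ is arbitrary, that bound is not sharp either.
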